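\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\bK{\mathbf{K}}
\def\bR{\mathbf{R}}
\def\cC{\mathcal{C}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{exa}[thm]{Example}
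\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\sc
Metaplectic splittings and the anomaly
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the metaplectic extension splits over the local or adelic points of a connected reductive group acting on a symplectic space. In particular, it does so for every anomaly-free representation, as expected by Ben-Zvi, Sakellaridis, and Venkatesh.
\end{abstract}

\section{Introduction}

Let $F$ be a local or global field of characteristic different from $2$, and let $V$ be a symplectic representation of a connected reductive $F$-group $H$. The construction of Weil \cite{Wei64} turns $V$ into a projective representation of $H(F)$, respectively of $H(\A)$. To obtain a true representation one has to split over this group the metaplectic extension $\Mp^c(V)$ of the symplectic group by the circle. In the global case one also needs the splitting to agree on $H(F)$ with Weil's splitting over the rational points, for only then are the theta series of $V$ automorphic forms on $H$. We call such a splitting \emph{automorphic}.

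Splittings have been constructed for several families of representations. Reductive dual pairs are treated in \cite{Wei64} and \cite{Kud94}, and similitude versions of them in \cite{Wan14}. The representations attached to nilpotent orbits are studied in \cite{Nev99}, \cite{GGS16}, and \cite{GLT23}. The last of these papers uses the theory of \cite{BD01}, which is well suited to simply connected groups and which we shall use too.

The question for general $V$ is raised by Ben-Zvi, Sakellaridis, and Venkatesh in \cite[\S5.1]{BZSV}, where it is the obstacle to attaching periods to a hyperspherical variety without a polarization. They call a Hamiltonian space \emph{anomaly-free} if its equivariant second Chern class is congruent modulo $2$ to the square of an integral class, and they expect that such a space has an automorphic quantization. For a vector space this amounts to the existence of the splittings above. As evidence they obtain a splitting when $F$ is non-Archimedean of odd residual characteristic and the congruence holds in the \'etale cohomology of the classifying stack of $H$ over $F$. This leaves open the real, the dyadic, and the global fields, as well as the question whether a congruence over the algebraic closure is enough for all forms of $H$.

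In this paper we give a necessary and sufficient condition for a splitting to exist. Let $G$ be the simply connected cover of the derived subgroup of $H$, and let $Z$ be the kernel of $G \to H$. Write the weights of $V$ as $\pm\lambda_1,\dots,\pm\lambda_n$. We call $V$ \emph{even} if $\frac12(\lambda_1+\dots+\lambda_n)$ is a weight of $G$. In that case this weight restricts to a character $\mu_V : Z \to \mu_2$ that is independent of the choice of signs. Let
\[ o(V) \in H^2(F,X^*(Z)) \]
be the image of the quaternion class $(-1,-1) \in H^2(F,\Z/2)$ under the map $\Z/2 \to X^*(Z)$ that sends $1$ to $\mu_V$. We prove in Theorem \ref{thm:loc} that, for non-Archimedean $F$,
\[ \Mp^c(V) \text{ splits over } H(F) \quad\Longleftrightarrow\quad V \text{ is even and } o(V)=0. \]
The same theorem covers $F=\R$, with a small modification for complex symplectic factors of $H$. We prove in Theorem \ref{thm:glob} that, for global $F$,
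\[ \text{an automorphic splitting exists} \quad\Longleftrightarrow\quad V \text{ is even and } o(V)=0. \]

We draw three consequences. First, an anomaly-free representation is even and has $\mu_V=1$. Hence the splittings expected in \cite{BZSV} exist for all forms of $H$ and all the fields considered here. Second, being anomaly-free is more than is needed. If $H$ is split, or if $-1$ is a sum of two squares in $F$, then every even representation has a splitting. Third, there is no Hasse principle. We exhibit a representation over $\Q$ that has a splitting at every place but has no automorphic splitting.

For complex groups, evenness is the anomaly cancellation condition used in \cite{BDFRT} to construct Coulomb branches. The square roots of the second Chern class modulo $2$, and the possibility of lifting them, are studied topologically by Teleman \cite{Tel22}. Tensor products of a symplectic and an even orthogonal representation play a special role in that analysis, as they do in ours. Our proofs do not rely on these two papers.

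Let us outline the argument. When $V$ is even there is a canonical splitting $s_V$ over $G$. A calculation in the Brauer group shows that $s_V$ accounts for all commutators in the cover of $H$. In the global case there remains a single obstruction. An element $g \in G(\A)$ whose image in $H(\A)$ is rational has two lifts, one given by $s_V$ and one by Weil's rational splitting, and they differ by a sign $\epsilon_V(g)$. The main work is the computation of this sign in Proposition \ref{pro:main}. Its local form is the identity
\[ s_V(z)=(\mu_V(z),-1)_F,\qquad z \in Z(F), \]
with the Hilbert symbol on the right.

To compute the sign we reduce to absolutely irreducible $V$ and compare $G$ with its quasi-split inner form. There is no map between the two groups, but they can be compared on a common maximal torus. There the two extensions by $\bK_2$ differ by twice a third one, and this difference is invisible to the sign. In the quasi-split case a field extension of odd degree reduces the problem to a symplectic-orthogonal dual pair and to the half-spin groups. For the dual pair, the sign involves the determinant of the quadratic space, and the product formula applied to a spinor norm removes it.

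All our groups $H$ are connected, and we do not discuss the spectral quantization that is also expected in \cite{BZSV}.

\tableofcontents

\section{Definition of some invariants of a symplectic representation} \label{sec:inv}

In this section $F$ is any infinite field of characteristic different from $2$. We write $\bar F$ for a separable closure and $\Gamma$ for its Galois group. Let $H$ be a connected reductive $F$-group, $\pi : G \to H$ the simply connected cover of its derived subgroup, and $Z=\ker(\pi)$. A symplectic representation is an $F$-homomorphism $\rho : H \to \Sp(V)$, not assumed injective.

\subsection{The quadratic form $Q_V$} \label{sub:q}

Let $T_H \subset H$ be a maximal torus and $T \subset G$ its preimage. List the weights of $T_H$ on $V_{\bar F}$, with multiplicity, as $\pm\lambda_1,\dots,\pm\lambda_n$. For $y,y' \in X_*(T_H)$ put
\[ b_V(y,y')=\sum_i \<\lambda_i,y\>\<\lambda_i,y'\>,\qquad Q_V(y)=b_V(y,y),\qquad \delta_V=\sum_i\lambda_i. \]
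The forms $b_V$ and $Q_V$ do not depend on the choice of signs, and they are invariant under $\Gamma$ and the Weyl group. The bilinear form $Q_V(y+y')-Q_V(y)-Q_V(y')$ attached to $Q_V$ is $2b_V$. We also have
\begin{equation} \label{eq:qdelta}
Q_V(y) \equiv \<\delta_V,y\> \pmod 2.
\end{equation}

We say that $V$ is \emph{even} if $Q_V(\alpha^\vee)$ is even for every coroot $\alpha^\vee$. By \eqref{eq:qdelta} this holds if and only if $Q_V$ is even on all of $X_*(T)$, and if and only if $\delta_V|_T \in 2X^*(T)$.

We say that $V$ is \emph{anomaly-free} if there is a character $\beta$ of $H_{\bar F}$ with $Q_V(y) \equiv \<\beta,y\> \pmod 2$ for all $y \in X_*(T_H)$. The second Chern class of $V$ pulls back along $y$ to $-Q_V(y)$. Therefore the congruence $c_2(V)\equiv\beta^2$ of \cite[\S5.1]{BZSV} implies this condition.

\subsection{The character $\mu_V$ and the class $o(V)$}

Assume that $V$ is even. Let $\mu_V \in X^*(Z)$ be the restriction of $\frac12\delta_V|_T$. Every $\lambda_i$ is trivial on $Z$. It follows that $\mu_V$ has order at most $2$, is independent of the choice of signs, and is fixed by $\Gamma$. We define $o(V)$ as in the introduction.

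\begin{fct} \label{fct:mu}
\begin{enumerate}
\item The character $\mu_V$ depends only on the weights of $V$. It is multiplicative in orthogonal sums and compatible with pull-back.
\item If $V_{\bar F}$ has a $G$-stable Lagrangian, then $V$ is even and $\mu_V=1$.
\item $V$ is anomaly-free if and only if it is even and $\mu_V=1$.
\end{enumerate}
\end{fct}
\begin{proof}
The first point is clear. For the second take the $\lambda_i$ to be the weights of the Lagrangian, so that $\delta_V|_T=0$. For the third, note that restriction $X^*(T_H) \to X^*(T/Z)$ is surjective with kernel $X^*(H_{\bar F})$. Both conditions thus say that $\delta_V|_{T/Z} \in 2X^*(T/Z)$.
\end{proof}

\subsection{Irreducible representations}

We use the following results on irreducible representations. The first is \cite[Lemmas 78, 79]{Ste68}, and the other two are from \cite{Tit71}.

\begin{fct} \label{fct:irr}
\begin{enumerate}
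\item Let $z_G=\prod_{\alpha>0}\alpha^\vee(-1)$, a central element of $G$. A self-dual irreducible representation of $G_{\bar F}$ is symplectic if $z_G$ acts by $-1$, and orthogonal otherwise.
\item If $G$ is quasi-split, an irreducible representation of $G_{\bar F}$ whose isomorphism class is fixed by $\Gamma$ is defined over $F$.
\item If $G$ is absolutely simple of type $C_n$, $n \geq 1$, and has an absolutely irreducible representation with non-trivial central character over an extension of odd degree, then $G$ is split.
\end{enumerate}
\end{fct}

Write $V^-$ for $V$ with the opposite form. Let $F'/F$ be a finite separable extension and $V'$ a symplectic representation of $H_{F'}$. We write $\Res_{F'/F}V'$ for the underlying representation of $H$, equipped with the trace of the form. We call $V$ \emph{unitary} if it has an $H$-equivariant skew-adjoint automorphism $J$ that is diagonalizable over $\bar F$. Choosing one out of each pair $\pm a$ of eigenvalues of $J$ then gives a stable Lagrangian in $V_{\bar F}$.

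\begin{lem} \label{lem:witt}
\begin{enumerate}
\item For any $V$ there is an orthogonal sum $V_1$ of irreducible symplectic representations such that $V \oplus V_1^-$ has an $H$-stable Lagrangian.
\item An irreducible symplectic representation is either unitary, or of the form $\Res_{F'/F}V'$ with $V'$ absolutely irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W \subset V$ be a maximal totally isotropic subrepresentation and put $V_1=W^\perp/W$. Every subrepresentation of $V_1$ is non-degenerate, so $V_1$ is an orthogonal sum of irreducible ones. The diagonal image of $W^\perp$ is the required Lagrangian.

Now let $V$ be irreducible, and let $D=\End_H(V)$, a division algebra with the adjoint involution. The socle of $V_{\bar F}$ is $\Gamma$-stable, so $V_{\bar F}$ is semi-simple and $D\otimes\bar F$ is a product of matrix algebras over $\bar F$. The skew elements of $D \otimes \bar F$ form a product of Lie algebras of types $\mathfrak{gl}$, $\mathfrak{so}$, $\mathfrak{sp}$. Those with separable minimal polynomial contain a dense open subset. If the involution is non-trivial, then, $F$ being infinite, $D$ contains a non-zero such element and $V$ is unitary. If the involution is trivial, then $D$ is commutative, hence a separable field extension $F'$. The form is then the trace of an invariant $F'$-bilinear symplectic form, and $V$ is absolutely irreducible as a representation over $F'$.
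\end{proof}

\subsection{The odd factors}

Write $G=\prod_j \Res_{F_j/F}G_j$ with $G_j$ absolutely simple. We call the $j$-th factor \emph{odd} if $Q_V$ is odd on one of its coroots.

\begin{lem} \label{lem:odd}
For an odd factor we have $G_j=\Sp(W_j)$, where $W_j$ is a symplectic space over $F_j$. The representation $\Res_{F_j/F}W_j$ of $G$ comes from a symplectic representation of $H$. In particular, $Z$ projects trivially to this factor. The representation
\[ V^{\rm ev}=V \oplus \bigoplus_{j \text{ odd}}\Res_{F_j/F}W_j \]
is even.
\end{lem}
\begin{proof}
Let $Q_V(\alpha^\vee)$ be odd. Weyl invariance gives $2b_V(\alpha^\vee,y)=Q_V(\alpha^\vee)\<\alpha,y\>$ for all $y \in X_*(T_H)$, and hence $\alpha \in 2X^*(T_H)$. A root that is twice a weight is a long root in a system of type $C_n$, $n \geq 1$.

Apply Lemma \ref{lem:witt} to the representation $V\otimes F_j$ of $G_j$. By Fact \ref{fct:mu}(2) one of the resulting summands $\Res_{F'/F_j}V'$ is not even. Its quadratic form is $[F':F_j]\,Q_{V'}$, so $[F':F_j]$ is odd. Parts (1) and (3) of Fact \ref{fct:irr} show that $G_j$ is split.

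The weights of $\Res_{F_j/F}W_j$ are the conjugates of $\alpha/2$ under $\Gamma$ and the Weyl group. They lie in $X^*(T_H)$, so this representation descends to $H$ when the central torus of $H$ is made to act trivially. Finally, on $G_j$ the form $Q_V$ is an odd multiple of $Q_{W_j}$, so their sum is even.
\end{proof}

When $V$ is not even we put $o(V)=o(V^{\rm ev})$. This is needed only for Archimedean fields.

\section{Central extensions}

From now on $F$ is a local or global field of characteristic different from $2$. We put $K=F$ in the local case and $K=\A$ in the global case. For $a,a' \in K^\times$ we write $(a,a')$ for the quadratic Hilbert symbol, which in the global case is the product of the local symbols. All splittings are continuous.

\subsection{Review of the metaplectic group}

Let $\Mp(V)$ be the metaplectic double cover of $\Sp(V)(K)$, and let $\Mp^c(V)$ be its push-out along $\{\pm1\} \to S^1$. In the global case there is a unique splitting $r$ over $\Sp(V)(F)$. In the Weil representation it fixes the theta distribution. A splitting of $\Mp^c(V)$ over the adelic points of a group mapping to $\Sp(V)$ is \emph{automorphic} if it agrees with $r$ on rational points. The following can be found in \cite{Wei64}, \cite{MVW87}, \cite{Rao93}, and \cite{Kud94}.

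\begin{fct} \label{fct:mp}
\begin{enumerate}
\item If $F$ is local and $V \neq 0$, then $\Mp^c(V)$ splits over $\Sp(V)(F)$ if and only if $F\cong\C$.
\item Rescaling the form does not change $\Mp(V)$. The restriction of $\Mp(V_1\oplus V_2)$ to $\Sp(V_1)\times\Sp(V_2)$ is the Baer sum of $\Mp(V_1)$ and $\Mp(V_2)$. The restriction of $\Mp(\Res_{F'/F}V')$ to $\Sp(V')$ is $\Mp(V')$. These identifications respect $r$.
\item $\Mp^c(V)$ splits over the stabilizer of a Lagrangian, automorphically if $F$ is global.
\item Let $F$ be global, $W$ a symplectic space of dimension $2n$, and $U$ a quadratic space of dimension $2m$. Then $\Mp^c(W\otimes U)$ has an automorphic splitting $\omega$ over $\Sp(W)(\A)\times {\rm O}(U)(\A)$. On Schwartz functions on $U(\A)^n$, an element $u \in {\rm O}(U)(\A)$ and an element $a \in {\rm GL}_n(\A)$ of the Siegel Levi subgroup act by
\[ \omega(a,u)f(x)=(\det a,(-1)^m\det U)\,|\det a|^m f(u^{-1}xa). \]
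\end{enumerate}
\end{fct}

We write $\tilde H$ for the double cover of $H(K)$ pulled back from $\Mp(V)$. To split $\Mp^c(V)$ over $H(K)$ is the same as to give a unitary character of $\tilde H$ that is non-trivial on $\{\pm1\}$. In the global case $r$ embeds $H(F)$ into $\tilde H$, and the splitting is automorphic if and only if the character is trivial on $r(H(F))$.

\subsection{Review of extensions by $\bK_2$}

Brylinski and Deligne \cite{BD01} study central extensions of a connected reductive group by the Zariski sheaf $\bK_2$. We write their Baer sum additively. Such an extension has a quadratic form $Q$ on the cocharacters of a maximal torus. The form is additive in the extension and compatible with pull-back. Let $B$ be its bilinear form. For a torus $S$, the map $X_*(S) \to X^*(S)$ given by $B$ induces a homomorphism $S(\bar F) \to X^*(S)\otimes\bar F^\times$, which we also call $B$. We use the same convention for other bilinear forms. The first three points below hold over any field.

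\begin{fct} \label{fct:bd}
\begin{enumerate}
\item Extensions of a simply connected group have no non-trivial automorphisms. They are classified by the integer-valued quadratic forms that are invariant under $\Gamma$ and the Weyl group \cite[Theorems 4.7, 7.2]{BD01}.
\item Extensions and their isomorphisms satisfy Galois descent \cite[\S2]{BD01}.
\item The automorphism group of an extension of a torus $S$ over $\bar F$ is $\Hom(S,\bK_2)=X^*(S)\otimes\bar F^\times$. Conjugation by $t \in S(\bar F)$ is the automorphism $B(t)$ \cite[\S3]{BD01}. If $T$ is a maximal torus of a simply connected group, then $B$ extends to an integral pairing on $X_*(T_{\rm ad})\times X_*(T)$. For $a \in T_{\rm ad}(\bar F)$, the unique lift of $\Int(a)$ restricts over $T$ to $B(a)$ \cite[Proposition 4.13]{BD01}.
\item The Hilbert symbols turn an extension into a topological double cover of the group of $K$-points, equipped in the global case with a splitting over the $F$-points. This construction is functorial and additive \cite[\S10]{BD01}. The extension of $\Sp(V)$ with form $Q_V$ gives $\Mp(V)$.
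\end{enumerate}
\end{fct}

We write $\bE_V$ for the pull-back to $H$ of this last extension.

\subsection{The splitting over $G$} \label{sub:s}

For the rest of this section $V$ is even. Let $\bE'_V$ be the extension of $G$ with quadratic form $\frac12Q_V$. Its bilinear form is $b_V$. There is a unique isomorphism
\begin{equation} \label{eq:half}
2\bE'_V \cong \pi^*\bE_V.
\end{equation}
Write $\bE_V/2$ for the push-out of $\bE_V$ to $\bK_2/2$. Then \eqref{eq:half} gives a homomorphism of sheaves $G \to \bE_V/2$ and a continuous homomorphism $G(K) \to \tilde H$, both lifting $\pi$. We denote both by $s_V$. The uniqueness of \eqref{eq:half} implies that $s_V$ is equivariant for conjugation by the points of $H$ over any extension field. In the global case $s_V$ is automorphic.

\begin{fct} \label{fct:unique}
If $F$ is global, $s_V$ is the only automorphic splitting of $\Mp^c(V)$ over $G(\A)$.
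\end{fct}
\begin{proof}
Two such splittings differ by a character of $G(\A)$ that is trivial on $G(F)$. Let $v$ be a place at which $G$ splits. Then $G(F_v)$ is perfect, and $G(F)G(F_v)$ is dense by strong approximation (\cite[Theorem 7.12]{PR94}, \cite{Pra77}).
\end{proof}

\subsection{Commutators}

The commutator map of $H$ lifts to a unique morphism $\kappa : H\times H \to G$ with $\kappa(1,1)=1$, see \cite[2.0.2]{Del79}.

\begin{lem} \label{lem:comm}
If $\tilde h_1,\tilde h_2 \in \tilde H$ lift $h_1,h_2 \in H(K)$, then $[\tilde h_1,\tilde h_2]=s_V(\kappa(h_1,h_2))$.
\end{lem}
\begin{proof}
The global case follows from the local one by continuity, so let $F$ be local. Both sides come from morphisms of sheaves $H\times H \to \bE_V/2$ that lift the commutator map. Their ratio is a section $\xi$ of $\bK_2/2$ over $H\times H$.

We claim that $\xi$ vanishes at all points with values in a field $L'$ over which $H$ is quasi-split. Let $T_H$ be a maximal torus in a Borel subgroup of $H_{L'}$. Then $T$ is induced. The multiplication map $G\times T_H \to H$ is a $T$-torsor, so $H(L')=\pi(G(L'))\,T_H(L')$. Let $\tilde T$ be the preimage of $T_H(L')$ in $(\bE_V/2)(L')$. By Fact \ref{fct:bd}(2),(3), conjugation by $t \in T_H(L')$ acts on $\bE_V|_{T_H}$ as the square of the automorphism $b_V(t)$, which is defined over $L'$. Hence $\tilde T$ is commutative.

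Write $h_i=\pi(g_i)t_i$. The commutator of $(g_1,t_1)$ and $(g_2,t_2)$ in $G\rtimes T_H$ lies in $G$ and equals $\kappa(h_1,h_2)$. Indeed, both are morphisms from a smooth connected variety to $G$ that lift the same map and agree at the origin. Since $\tilde T$ is commutative, the same commutator is obtained in $G(L')\rtimes\tilde T$. The claim follows by applying the homomorphism $G(L')\rtimes\tilde T \to (\bE_V/2)(L')$ given by $s_V$.

Now let $L=F(H\times H)$, let $X$ be the variety of Borel subgroups of $H$, and let $\xi_L \in \Br(L)$ be the Galois symbol of the generic value of $\xi$. By the claim $\xi_L$ dies in $\Br(L(X))$. The Hochschild--Serre spectral sequence shows that the kernel of $\Br(L) \to \Br(L(X))$ is the image of the Galois invariants of $\Pic(X_{\bar L})$. These invariants are $\Pic(X_{\bar F})^\Gamma$, because $L/F$ is regular. Therefore $\xi_L$ is the image of some $\xi_0 \in \Br(F)$.

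Let $\mathcal{O}$ be the local ring of $H\times H$ at an $F$-point. The map $\Br(\mathcal{O}) \to \Br(L)$ is injective, so the Galois symbol of $\xi$ in $\Br(\mathcal{O})$ is the image of $\xi_0$. Its value at the point is thus $\xi_0$. The point $(1,1)$ shows that $\xi_0=0$. Since the Hilbert symbol factors through the Galois symbol, the lemma follows.
\end{proof}

\subsection{The sign $\epsilon_V$} \label{sub:eps}

We define a group $\Sigma$ and a character $\epsilon_V : \Sigma \to \{\pm1\}$. In the local case $\Sigma=Z(F)$ and $\epsilon_V=s_V|_\Sigma$. In the global case
\[ \Sigma=\{g \in G(\A) \mid \pi(g) \in H(F)\},\qquad \epsilon_V(g)=s_V(g)\,r(\pi(g))^{-1}. \]
These objects do not change when $H$ is replaced by its derived subgroup $G/Z$.

\begin{pro} \label{pro:crit}
If $\epsilon_V=1$, then $\Mp^c(V)$ splits over $H(K)$, automorphically if $F$ is global. If $F$ is global and an automorphic splitting exists, then $\epsilon_V=1$.
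\end{pro}
\begin{proof}
The second statement follows from Fact \ref{fct:unique}. For the first, put $N_0=s_V(G(K))$. The morphism $\pi$ is finite, hence proper on $K$-points, so $N_0$ is closed in $\tilde H$. By Lemma \ref{lem:comm} it contains all commutators. Let $N=N_0$ in the local case and $N=N_0\cdot r(H(F))$ in the global case.

The group $N$ is closed in the global case as well. Indeed, $r(H(F))$ is discrete, and its intersection with $N_0$ contains $s_V(G(F))$ and is therefore a lattice in $N_0$. An orbit of finite volume in a quotient by a discrete subgroup is closed, see the proof of \cite[Theorem 1.13]{Rag72}.

Thus $\tilde H/N$ is a locally compact abelian group. We have $N\cap\{\pm1\}=\epsilon_V(\Sigma)$. If this is trivial, the non-trivial character of $\{\pm1\}$ extends to a unitary character of $\tilde H/N$.
\end{proof}

\section{Computation of the sign} \label{sec:sign}

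In this section $F$ is global, except in \S\ref{sub:loc}. By a \emph{pair} $(G,Z)$ we mean a simply connected group together with a central $F$-subgroup whose order is a power of $2$. We apply the preceding definitions to $H=G/Z$.

\subsection{The formula}

Put $\bar\A=\A\otimes_F\bar F$ and
\[ \cC(Z)=(Z(\bar\A)/Z(\bar F))^\Gamma. \]
Any $g \in \Sigma$ can be written as $g=z\gamma$ with $z \in Z(\bar\A)$ and $\gamma \in G(\bar F)$. The class $c(g)$ of $z$ lies in $\cC(Z)$ and depends only on $g$.

\begin{fct} \label{fct:c}
The map $c$ induces an isomorphism $\Sigma/G(F) \to \cC(Z)$. Moreover, $\cC(\mu_2)=\mu_2(\A)/\{\pm1\}$.
\end{fct}
\begin{proof}
It is clear that $c$ is a homomorphism with kernel $G(F)$. Let $z$ represent an element of $\cC(Z)$. Then $\sigma \mapsto \sigma(z)z^{-1}$ is a cocycle with values in $Z(\bar F)$ that is trivial at every place. By the Hasse principle of Kneser, Harder, and Chernousov, it is of the form $\gamma\sigma(\gamma)^{-1}$ with $\gamma \in G(\bar F)$. Then $z\gamma \in \Sigma$. For $\mu_2$ the cocycle is a quadratic character that is trivial at every place, so it is trivial.
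\end{proof}

For an even representation $V$ of $G/Z$ and $g \in \Sigma$, choose $e \in \mu_2(\A)$ representing $\mu_V(c(g))$ and put
\[ \eta_V(g)=(e,-1). \]
By the product formula this does not depend on the choice of $e$.

\begin{pro} \label{pro:main}
We have $\epsilon_V=\eta_V$. Furthermore, $\mu_V$ is trivial on the $2$-torsion subgroup $Z[2]$.
\end{pro}

The proof is completed in \S\ref{sub:end}. Until then we call $V$ \emph{good} if it satisfies both assertions.

\subsection{Preliminary reductions}

The characters $\epsilon_V$, $\mu_V$, and $\eta_V$ are compatible with pull-back along a morphism of pairs. For $\epsilon_V$ this follows from Fact \ref{fct:unique}. Suppose that $G=G_1\times G_2$ and $Z \subset G_2$. Then $\Sigma$ is the product of $G_1(F)$ and the corresponding group for $(G_2,Z)$. Since $\epsilon_V$ and $\eta_V$ are trivial on $G(F)$, we may discard $G_1$.

We therefore assume from now on that $Z$ projects non-trivially to each simple factor of $G_{\bar F}$. This property is preserved by field extensions and inner twists. By Lemma \ref{lem:odd} it implies that \emph{every} symplectic representation of $G/Z$, over any finite separable extension of $F$, is even.

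\begin{lem} \label{lem:red}
\begin{enumerate}
\item The characters $\epsilon_V$, $\mu_V$, and $\eta_V$ are multiplicative in orthogonal sums, and do not change when the form is rescaled.
\item If $V$ has a stable Lagrangian, or is unitary, then $\epsilon_V=1$ and $\mu_V=1$.
\item If $V'$ is good over $F'$, then $\Res_{F'/F}V'$ is good.
\item If $V\otimes F'$ is good and $F'/F$ is separable of odd degree, then $V$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
By Fact \ref{fct:unique} we may compute $\epsilon_V$ with any automorphic splitting over a group through which $\rho$ factors. Point (1) then follows from Facts \ref{fct:mp}(2) and \ref{fct:mu}(1).

In (2) we have $\mu_V=1$ by Fact \ref{fct:mu}(2). To see that $\epsilon_V=1$ it is enough to find a closed subgroup $P \subset \Sp(V)$ that contains $\rho(G)$ and has an automorphic splitting, for then $\rho(\Sigma) \subset P(F)$. In the first case take the stabilizer of the Lagrangian. In the second case take the derived subgroup of the centralizer of $J$. Over $\bar F$ it is a product of special linear groups and preserves a Lagrangian, so \S\ref{sub:s} applies to it.

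In (3) put $V=\Res_{F'/F}V'$, and let $g'$ be the image of $g \in \Sigma$ in $G(\A_{F'})$. Fact \ref{fct:mp}(2) gives $\epsilon_V(g)=\epsilon_{V'}(g')$. The character $\mu_V$ is the product of the Galois conjugates of $\mu_{V'}$. Thus, if $e'$ represents $\mu_{V'}(c(g'))$, then $N_{F'/F}(e')$ represents $\mu_V(c(g))$. The identity $(N_{F'/F}(e'),-1)_F=(e',-1)_{F'}$ gives $\eta_V(g)=\eta_{V'}(g')$.

For (4), diagonalize the trace form of $F'/F$. This writes $\Res_{F'/F}(V\otimes F')$ as an orthogonal sum of an odd number of rescalings of $V$. Now apply (3) and (1).
\end{proof}

\subsection{Comparison with the quasi-split inner form}

Let $G^*$ be the quasi-split inner form of $G$. We identify the centers of $G$ and $G^*$.

\begin{lem} \label{lem:inner}
If all absolutely irreducible symplectic representations of $G^*/Z$ are good, then so are all those of $G/Z$.
\end{lem}
\begin{proof}
Let $V$ be absolutely irreducible and let $g \in \Sigma$. Since $G(F)$ is Zariski dense in $G$, we may multiply $g$ by an element of $G(F)$ and assume that $\pi(g)$ is regular semi-simple. Then $g \in T(\A)$ for a maximal $F$-torus $T \subset G$.

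We can choose the inner twist $\psi : G^*_{\bar F} \to G_{\bar F}$ so that it restricts to an $F$-isomorphism from a maximal $F$-torus of $G^*$ onto $T$. This follows by applying to a strongly regular element of $T(F)$ the theorem that a rational regular semi-simple class in $G^*$ has a rational point (\cite[Theorem 1.7]{Ste65}, \cite[8.6]{BS68}). We identify the two tori. Then $\psi^{-1}\sigma(\psi)=\Int(a_\sigma)$ with $a_\sigma \in T_{\rm ad}(\bar F)$.

By Fact \ref{fct:irr}(2) there are an absolutely irreducible symplectic representation $(\rho^*,V^*)$ of $G^*$ and an isometry $\phi : V^*_{\bar F} \to V_{\bar F}$ that is equivariant for $\psi$. We have $\mu_{V^*}=\mu_V$. The class $c(g)$ can be computed inside $T$, so $\eta_{V^*}(g)=\eta_V(g)$. It remains to show that $\epsilon_{V^*}(g)=\epsilon_V(g)$.

By Fact \ref{fct:irr}(1) the central character of $V$ has order exactly $2$. Let $S$ be the quotient of $T$ by its kernel. This kernel contains $Z$, so the image of $g$ lies in $S(F)$. The map $S \to T_{\rm ad}$ has kernel $\mu_2$, which acts on $V^*$ by $\pm1$. By Schur's lemma there is a unique lift $t_\sigma \in S(\bar F)$ of $a_\sigma$ such that
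\[ \phi^{-1}\sigma(\phi)=\rho^*(t_\sigma). \]
By uniqueness $\sigma \mapsto t_\sigma$ is a cocycle.

Let $\bE$ and $\bE^*$ be the extensions of $S$ pulled back from $\Sp(V)$ and $\Sp(V^*)$. By Fact \ref{fct:bd}(1), applied to the symplectic groups and to $G$, the maps $\phi$ and $\psi$ induce isomorphisms over $\bar F$
\[ \Phi : \bE^* \to \bE,\qquad \Psi : \bE'_{V^*}|_T \to \bE'_V|_T. \]
The absence of automorphisms in Fact \ref{fct:bd}(1) has three consequences. The pull-back of $\Phi$ to $T$ corresponds to $2\Psi$ under \eqref{eq:half}. The automorphism $\Phi^{-1}\sigma(\Phi)$ is conjugation by $t_\sigma$. The automorphism $\Psi^{-1}\sigma(\Psi)$ is the restriction of the lift of $\Int(a_\sigma)$.

The form $b_V$ is integral on $X_*(S)$, because $S$ acts on $V$. We may therefore form the cocycle
\[ x_\sigma=b_V(t_\sigma) \in X^*(S)\otimes\bar F^\times. \]
By Fact \ref{fct:bd}(3) we have $\Phi^{-1}\sigma(\Phi)=x_\sigma^2$, while $\Psi^{-1}\sigma(\Psi)$ is the image of $x_\sigma$ in $X^*(T)\otimes\bar F^\times$. Let $\bR$ be the twist by $x_\sigma$ of the trivial extension of $S$. Then $\Phi$ and $\Psi$ descend to isomorphisms over $F$
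\[ \bE^*+2\bR \cong \bE,\qquad \bE'_{V^*}|_T+\bR|_T \cong \bE'_V|_T, \]
and the first pulls back to twice the second.

Now apply Fact \ref{fct:bd}(4). The double cover attached to $2\bR$ is canonically trivial. Hence the first isomorphism identifies the two double covers of $S(\A)$, together with their splittings over $S(F)$. Its relation to the second isomorphism shows that it carries $s_{V^*}|_{T(\A)}$ to $s_V|_{T(\A)}$. This gives $\epsilon_{V^*}(g)=\epsilon_V(g)$.
\end{proof}

\subsection{Tensor products}

\begin{lem} \label{lem:tensor}
Let $W$ be a symplectic representation of $G$ of dimension $2n$, and let $U$ be an orthogonal representation of $G$ of dimension $2m$. Assume that $Z$ acts on both by the same character $\nu : Z \to \mu_2$. Then $V=W\otimes U$ is good.
\end{lem}
\begin{proof}
Take for the $\lambda_i$ the sums of a weight in a fixed half of the weights of $W$ and an arbitrary weight of $U$. Then $\delta_V=2m\delta_W$, so
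\[ \mu_V=\nu^{mn}. \]
The homomorphism $G \to \SO(U)$ lifts to $\Spin(U)$. When $m$ is odd, the elements of $\Spin(U)(\bar F)$ above $-1$ have order $4$, so $\nu$ is trivial on $Z[2]$. In all cases $\mu_V$ is trivial on $Z[2]$.

Let $g \in \Sigma$ and let $e \in \mu_2(\A)$ represent $\nu(c(g))$. Then $g$ acts on $W$ and on $U$ as $ew$ and $eu$, with $w \in \Sp(W)(F)$ and $u \in \SO(U)(F)$. Put $d=\det U$. Facts \ref{fct:unique} and \ref{fct:mp}(4) give
\[ \epsilon_V(g)=\omega(e,e)=(e^n,(-1)^md)=\eta_V(g)\,(e,d)^n. \]

Let $t \in F^\times$ represent the spinor norm of $u$. At each place $v$ the element $e_vu$ comes from $\Spin(U)(F_v)$, and the spinor norm of $-1$ is $d$. Thus $t$ is a square in $F_v$ if $e_v=1$, and $td$ is a square in $F_v$ if $e_v=-1$. In both cases $(e_v,d)_v=(-1,t)_v$. The product formula now gives $(e,d)=1$.
\end{proof}

\subsection{End of the computation} \label{sub:end}

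\begin{proof}[Proof of Proposition \ref{pro:main}]
By Lemmas \ref{lem:witt} and \ref{lem:red} we may assume, after changing the ground field, that $V$ is absolutely irreducible. By Lemma \ref{lem:inner} we may assume that $G$ is quasi-split. By Lemma \ref{lem:red}(4) we may assume that $\Gamma$ permutes the simple factors of $G_{\bar F}$ through a $2$-group.

The representation $V_{\bar F}$ is a tensor product of self-dual irreducible representations of the simple factors. The number of symplectic ones among them is odd, so $\Gamma$ fixes one of the corresponding factors. Call it $G_0$ and write $G=G_0\times G_1$. By Fact \ref{fct:irr}(2) we have $V=W\otimes U$ over $F$, where $W$ is an absolutely irreducible symplectic representation of $G_0$ and $U$ is an absolutely irreducible orthogonal representation of $G_1$. The group $Z$ acts on $W$ and $U$ by the same character of order at most $2$. If $\dim U$ is even, we are done by Lemma \ref{lem:tensor}.

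Assume that $\dim U$ is odd. Then $-1 \notin \SO(U)$, so $Z$ acts trivially on $U$ and on $W$. Lemma \ref{lem:tensor} shows that $V\oplus W=W\otimes(U\oplus F)$ is good. It is therefore enough to prove that $\epsilon_W=1$ and $\mu_W=1$ for the pair $(G_0,Z_0)$, where $Z_0 \neq 1$ is the image of $Z$ in $G_0$.

The involution $z_{G_0}$ acts on $W$ by $-1$, while $Z_0$ acts trivially. So the center of $G_0$ is not cyclic, and $G_0$ is of type $D_\ell$ with $\ell$ even. In this type $z_{G_0}\neq1$ if and only if $\ell\equiv2 \pmod 4$. The non-trivial diagram automorphism then fixes $z_{G_0}$ and exchanges the other two central involutions. One of these two, say $z$, generates $Z_0$. Since $Z_0$ is defined over $F$, the quasi-split group $G_0$ is split. In the numbering of Bourbaki,
\[ z=\alpha_1^\vee(-1)\alpha_3^\vee(-1)\cdots\alpha_{\ell-3}^\vee(-1)\cdot\alpha_k^\vee(-1),\qquad k \in \{\ell-1,\ell\}. \]
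These simple roots are pairwise non-adjacent. The diagonal in the product of the corresponding copies of $\SL_2$ is a homomorphism $f : \SL_2 \to G_0$ with $f(-1)=z$.

By Fact \ref{fct:c} the group $\Sigma$ for $(G_0,Z_0)$ is $f(\mu_2(\A))\,G_0(F)$. We are reduced to showing that $\epsilon$ and $\mu$ are trivial for the representation $f^*W$ of the pair $(\SL_2,\mu_2)$. By Fact \ref{fct:irr}(1) the group $\SL_2/\mu_2$ has no absolutely irreducible symplectic representation over any extension of $F$. Lemma \ref{lem:witt} thus produces only unitary summands, and Lemma \ref{lem:red}(1),(2) completes the proof.
\end{proof}

\subsection{Localization} \label{sub:loc}

\begin{cor} \label{cor:loc}
Let $F$ be local, and let $H$, $G$, $Z$ be as in \S\ref{sec:inv}. Let $V$ be even, and semi-simple as a representation of $G$. Then $\mu_V$ is trivial on $Z[2]$ and
\[ \epsilon_V(z)=(\mu_V(z),-1),\qquad z \in Z(F). \]
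\end{cor}
\begin{proof}
Both sides are quadratic characters, so we may replace $Z$ by its $2$-primary part. We claim that $(G,Z,V)$ is defined over a global field that has $F$ as a completion. The corollary then follows from Proposition \ref{pro:main}, applied to the adele that is equal to $z$ at this place and to $1$ elsewhere.

Let $F^h$ be the separable algebraic closure in $F$ of a dense global subfield. Over $\bar F$ the representation $V$ is a sum of highest weight modules, and the forms on the multiplicity spaces can be put in standard shape. Thus $(G,Z,V)$ is a form of a split triple defined over $F^h$. Let $A$ be the automorphism group of the split triple. It is an extension of an open subgroup of $\Aut(G)$ by a product of general linear, orthogonal, and symplectic groups, and is hence smooth and affine.

Embed $A$ into some ${\rm GL}_N$. Every $A$-torsor over $F$ is a fiber of ${\rm GL}_N \to {\rm GL}_N/A$ over an $F$-point. The class of the fiber is a locally constant function of the point, because the orbits of ${\rm GL}_N(F)$ are open. The $F^h$-points of a smooth $F^h$-variety are dense in its $F$-points, as one sees using \'etale coordinates. So our triple is defined over $F^h$, and hence over a dense global subfield of it.
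\end{proof}

\section{The splitting theorems}

We return to an arbitrary connected reductive group $H$ and an arbitrary symplectic representation $V$.

\subsection{The local case}

\begin{thm} \label{thm:loc}
Let $F$ be a local field of characteristic different from $2$. Then $\Mp^c(V)$ splits over $H(F)$ if and only if both of the following hold.
\begin{enumerate}
\item $F_j\cong\C$ for every odd factor. For non-Archimedean $F$ this says that $V$ is even.
\item $o(V)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The extension $\Mp^c(V^{\rm ev})$ splits over $G(F)$ by \S\ref{sub:s}. By Fact \ref{fct:mp}(2), the pull-back of $\Mp^c(V)$ to an odd factor $\Sp(W_j)(F_j)$ is therefore isomorphic to $\Mp^c(W_j)$. So (1) is necessary, by Fact \ref{fct:mp}(1). If (1) holds, then $V$ and $V^{\rm ev}$ give isomorphic extensions of $H(F)$. We may thus assume that $V$ is even.

Replacing $V$ by the representation $V_1$ of Lemma \ref{lem:witt} preserves evenness and $\mu_V$, by Fact \ref{fct:mu}. It preserves the extension of $H(F)$ by Fact \ref{fct:mp}(2),(3). We may thus also assume that Corollary \ref{cor:loc} applies. Local Tate duality for the $2$-primary part of $Z$ shows that $o(V)=0$ if and only if $(\mu_V(z),-1)=1$ for all $z \in Z(F)$, that is, if and only if $\epsilon_V=1$. In this case Proposition \ref{pro:crit} provides a splitting.

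Conversely, suppose that a splitting exists and that $\epsilon_V(z)=-1$ for some $z$. Comparing this splitting with $s_V$ gives a character of $G(F)$ with value $-1$ at $z$. We have $(-1,-1)=-1$, so $F$ is $\R$ or a finite extension of $\Q_2$. In the first case $G(F)$ is perfect. In the second case the isotropic factors of $G(F)$ are perfect, and the anisotropic ones are of the form $\SL_1(D)$ \cite[Theorems 6.5, 7.6]{PR94}. The abelianization of $\SL_1(D)$ embeds in the multiplicative group of the residue field of $D$ \cite{Rie70}, so it has odd order. In both cases we have a contradiction.
\end{proof}

\subsection{The global case}

\begin{thm} \label{thm:glob}
Let $F$ be a global field of characteristic different from $2$. Then $\Mp^c(V)$ has an automorphic splitting over $H(\A)$ if and only if $V$ is even and $o(V)=0$.
\end{thm}
\begin{proof}
Evenness is necessary by Theorem \ref{thm:loc} at any finite place. Assume that it holds. By Proposition \ref{pro:crit} we must show that $\epsilon_V=1$ if and only if $o(V)=0$.

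Let $Z_2$ be the $2$-primary part of $Z$ and let $k$ be its index, an odd number. The $k$-th power map of $G$ descends to an $F$-morphism $G/Z \to G/Z_2$. Hence, for $g \in \Sigma$, the element $g^k$ lies in the group $\Sigma$ of the pair $(G,Z_2)$. We may therefore assume that $Z=Z_2$. Then $\epsilon_V=\eta_V$ by Proposition \ref{pro:main}.

If $F$ is a function field, the class $(-1,-1)$ vanishes, so both $\eta_V$ and $o(V)$ are trivial. Let $F$ be a number field. Since $\bar F^\times$ is divisible, we have $\cC(Z)=\Hom_\Gamma(X^*(Z),\bar\A^\times/\bar F^\times)$. By global duality \cite[Theorem I.4.6]{Mil06} the cup product
\[ H^2(F,X^*(Z))\times\cC(Z) \to \Q/\Z \]
has trivial kernel on the left. By functoriality, $o(V)$ pairs with $c(g)$ to the sum of the local invariants of $(-1,-1)$ over the places where $e_v=-1$, with $e$ representing $\mu_V(c(g))$. This is $\eta_V(g)$ written additively. Since $c$ is surjective, $o(V)=0$ if and only if $\eta_V=1$.
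\end{proof}

\subsection{Anomaly-free representations}

\begin{cor} \label{cor:free}
Let $F$ be local or global, of characteristic different from $2$. Then $\Mp^c(V)$ splits over $H(K)$, automorphically if $F$ is global, in each of the following cases.
\begin{enumerate}
\item $V$ is anomaly-free.
\item $V$ is even and $-1$ is a sum of two squares in $F$.
\item $V$ is even and $G$ is an inner form of a split group.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), $V$ is even and $\mu_V=1$ by Fact \ref{fct:mu}(3). In case (2) the class $(-1,-1)$ vanishes. In case (3) the action of $\Gamma$ on $X^*(Z)$ is trivial. The character $\mu_V$ is trivial on $Z[2]$, by Proposition \ref{pro:main}, or by Corollary \ref{cor:loc} and Lemma \ref{lem:witt}. So it lies in $2X^*(Z)$, and $\Z/2 \to X^*(Z)$ factors through the inclusion $\Z/2 \to \Z/4$. The class $(-1,-1)$ is the Bockstein of the class of $-1$ in $H^1(F,\Z/2)$, and therefore dies in $H^2(F,\Z/4)$.
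\end{proof}

Case (1) extends from vector spaces to the hyperspherical varieties of \cite{BZSV}. Let $F$ have characteristic zero. Let $H$ be a connected reductive subgroup of a reductive group $\mathsf{G}$, commuting with the image of a homomorphism $\SL_2 \to \mathsf{G}$, and let $S$ be a symplectic representation of $H$. Write $\fg=\bigoplus\fg_i$ for the resulting grading, $\fg^e$ for the centralizer of the nilpotent element of the $\mathfrak{sl}_2$-triple, and $\mathsf{N}$ for the unipotent group with Lie algebra $\bigoplus_{i>0}\fg_i$. The Hamiltonian space attached to these data in \cite[\S3]{BZSV} is, as a $\mathsf{G}$-variety,
\[ M=\mathsf{G}\times^H(S\oplus\fg^e/\fh). \]
The space $\fg_1$ is symplectic and $\mathsf{N}$ maps to its Heisenberg group. Hence the Weil representation of $V=S\oplus\fg_1$ is a projective representation of $H(K)\ltimes\mathsf{N}(K)$. The quantization of $M$ is to be induced from it.

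\begin{cor}
Assume that $M$ is anomaly-free, that is, $c_2(TM)\equiv\beta^2 \pmod 2$ for an integral class $\beta$ in the geometric $\mathsf{G}$-equivariant cohomology of $M$. Then the Weil representation of $V$ lifts to a true representation of $H(K)\ltimes\mathsf{N}(K)$. In the global case the lift can be chosen so that $H(F)\ltimes\mathsf{N}(F)$ fixes the theta distribution.
\end{cor}
\begin{proof}
The integer-valued form $Q$ of \S\ref{sub:q} makes sense for any self-dual representation of $H$. The tangent space of $M$ at its base point is $\fg/\fh\oplus\fg^e/\fh\oplus S$. As representations of $H$ we have $\fg^e\cong\fg_0\oplus\fg_1$ and $\fg_i\cong\fg_{-i}$. The form of the tangent space is therefore congruent to $Q_V$ modulo $2$. Restricting the assumed congruence to the base point, and then along the cocharacters of $H$, shows that $V$ is anomaly-free. Now apply Corollary \ref{cor:free}.
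\end{proof}

\subsection{Failure of the Hasse principle}

We end with two examples over $\Q$. Let $U$ be the sum of six squares and let $W$ be the standard representation of $\SL_2$. The center of $\Spin(U)$ is the constant group $\Z/4$. It is generated by the product $\zeta$ of the vectors of an orthonormal basis, which acts on $U$ by $-1$.

\begin{exa}
Let $G=\SL_2\times\Spin(U)$, let $Z$ be generated by $(-1,\zeta)$, and let $H=G/Z$ act on $V=W\otimes U$. As in the proof of Lemma \ref{lem:tensor}, $V$ is even and $\mu_V(-1,\zeta)=-1$. Thus $\Mp^c(V)$ splits over $H(\Q_v)$ if and only if $v \neq 2,\infty$.
\end{exa}

\begin{exa}
Let
\[ E_1=\Q(\sqrt{-1})\times\Q(\sqrt2)\times\Q(\sqrt{-2}),\qquad E_2=\Q(\sqrt{-7}). \]
Put $R_i=\Res_{E_i/\Q}(\Z/4)$, with trace map $\tau_i : R_i \to \Z/4$. On $\Q_v$-points, $\tau_i$ is surjective if $E_i\otimes\Q_v$ has a factor $\Q_v$, and has image in $2\Z/4$ otherwise. For $E_1$ the second case occurs only at $v=2$. For $E_2$ the first case occurs at $v=2$ and the second at $v=\infty$.

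Let $Z=\{(a_1,a_2) \in R_1\times R_2 \mid \tau_1(a_1)=\tau_2(a_2)\}$. We embed $Z$ into the center of
\[ G=\SL_2\times\Spin(U)\times\Res_{E_1/\Q}\Spin(U)\times\Res_{E_2/\Q}\Spin(U) \]
by $(a_1,a_2) \mapsto ((-1,\zeta)^{\tau_1(a_1)},a_1,a_2)$. Let $H=G/Z$ act on $V=W\otimes U$ through the first two factors. Then $V$ is even and $\mu_V(a_1,a_2)=(-1)^{\tau_1(a_1)}$. This character is trivial on $Z(\Q_2)$ and on $Z(\R)$. By Theorem \ref{thm:loc}, $\Mp^c(V)$ splits over $H(\Q_v)$ for every $v$.

Choose $a_1 \in R_1(\A)$ with trace $0$ at $2$ and trace $1$ elsewhere. Choose $a_2 \in R_2(\A)$ with trace $-1$ at $2$ and trace $0$ elsewhere. Choose $x \in R_2(\bar\Q)$ with trace $1$. Then $(a_1,a_2+x)$ lies in $Z(\bar\A)$ and defines an element of $\cC(Z)$. Its image $e$ under $\mu_V$ has $e_v=-1$ exactly when $v\neq2$, so $(e,-1)=-1$. Hence $o(V)\neq0$, and there is no automorphic splitting over $H(\A)$.
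\end{exa}

\begin{thebibliography}{BDFRT}

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf{K}_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem[BDFRT]{BDFRT} A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin, and R. Travkin, \emph{Coulomb branches of noncotangent type}, with appendices by G. Dhillon and T. Johnson-Freyd, arXiv:2201.09475.

\bibitem[BS68]{BS68} A. Borel and T. A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968), 443--497.

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis, and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[Del79]{Del79} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 247--289.

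\bibitem[GGS16]{GGS16} R. Gomez, D. Gourevitch, and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, arXiv:1610.00284.

\bibitem[GLT23]{GLT23} F. Gao, B. Liu, and W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, arXiv:2307.00573.

\bibitem[Kud94]{Kud94} S. S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994), 361--401.

\bibitem[Mil06]{Mil06} J. S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem[MVW87]{MVW87} C. M{\oe}glin, M.-F. Vign\'eras, and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Nev99]{Nev99} M. Nevins, \emph{Admissible nilpotent coadjoint orbits of $p$-adic reductive Lie groups}, Represent. Theory \textbf{3} (1999), 105--126.

\bibitem[PR94]{PR94} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

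\bibitem[Pra77]{Pra77} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. \textbf{105} (1977), 553--572.

\bibitem[Rag72]{Rag72} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Rao93]{Rao93} R. Ranga Rao, \emph{On some explicit formulas in the theory of Weil representation}, Pacific J. Math. \textbf{157} (1993), 335--371.

\bibitem[Rie70]{Rie70} C. Riehm, \emph{The norm 1 group of a $\mathfrak{p}$-adic division algebra}, Amer. J. Math. \textbf{92} (1970), 499--523.

\bibitem[Ste65]{Ste65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Ste68]{Ste68} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Tel22]{Tel22} C. Teleman, \emph{Coulomb branches for quaternionic representations}, preprint, 2022.

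\bibitem[Tit71]{Tit71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971), 196--220.

\bibitem[Wan14]{Wan14} C.-H. Wang, \emph{Splitting metaplectic cover groups}, arXiv:1404.0292.

\bibitem[Wei64]{Wei64} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
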